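\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\tv}[1]{\left\Vert #1\right\Vert_{\rm tv}}

\begin{document}

\title{A short proof of the duality formula for continuous time Feynman-Kac particle models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The duality formula of Arnaudon and Del Moral identifies a weighted genetic particle system with a system in which one ancestral line is frozen. This article gives an elementary proof. Both systems are driven by an $N\times N$ array of Poisson clocks. The first leaves the diagonal unused, the second leaves one row unused, and each weight is the probability that the unused clocks stay silent. Transposing two labels exchanges the two situations, and the formula follows. No generator, path-dependent calculus or series expansion is involved. We then deduce the convergence rate of the particle Gibbs-Glauber sampler from the formula itself and Jensen's inequality, in the stronger form of an explicit Doeblin bound.\\

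\emph{Keywords} : Feynman-Kac measures, ancestral lines, exchangeability, Poisson constructions, particle Gibbs samplers, minorization.\\

\emph{Mathematics Subject Classification} : 60K35, 60J22, 60G09, 47D08.
\end{abstract}

\section{Introduction}

A Feynman-Kac measure is the law of a Markov trajectory conditioned to survive a killing mechanism. It can be simulated with a population in which every killed individual is replaced by a copy of another one~\cite{dm}. For a finite population the ancestral lines are biased. The particle Gibbs sampler of Andrieu, Doucet and Holenstein~\cite{adh} removes the bias by repeatedly growing a new population around a frozen line.

In discrete time this method is well understood. Del Moral, Kohn and Patras~\cite{dkp} derived it from a duality formula. Minorization bounds were proved by Andrieu, Lee and Vihola~\cite{alv} and by Lindsten, Douc and Moulines~\cite{ldm}. Its validity for other selection rules, including selection by killing, is treated in~\cite{fjlm,ksv}.

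The continuous time theory is due to Arnaudon and Del Moral~\cite{ad}. Their main theorem is a duality formula for the joint law of the history and the genealogy of the population. They prove it with generators on path spaces and Dyson-Phillips expansions. They obtain the convergence rate of the sampler by a separate second order stochastic perturbation analysis. We know of no other proof of these results.

The purpose of this article is to show that the duality formula reduces to an observation about a single jump (cf. lemma~\ref{lem-step}), and that the convergence rate is a consequence of the formula (cf. proposition~\ref{prop-jensen}). The proofs use the Markov property, basic properties of Poisson processes and Jensen's inequality. No result of~\cite{ad} is assumed.

\subsection{Statement of the main results}\label{sec-statement}

Let $X$ be a Markov process, possibly time inhomogeneous, with c\`adl\`ag paths in a metric space $S$ and initial law $\eta_0$. Let $V_s(a)$ be a measurable function of $(s,a)$ with values in $[0,\kappa]$, where $0<\kappa<\infty$. Write $D_t(S)$ for the space of c\`adl\`ag paths on $[0,t]$, and $\wh X_t:=(X_s)_{s\leq t}$. The Feynman-Kac measure $\QQ_t$ is given by
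$$
\QQ_t(f):=\frac{1}{\ZZ_t}\,\EE\big(f(\wh X_t)\,Z_t(\wh X_t)\big),\qquad
Z_t(z):=\exp\Big[-\int_0^tV_s(z_s)\,ds\Big],\qquad \ZZ_t:=\EE\big(Z_t(\wh X_t)\big).
$$
We set $[N]:=\{1,\ldots,N\}$, and $m(x):=N^{-1}\sum_{i}\delta_{x^i}$ for any $N$-tuple $x$.

A \emph{configuration} at time $s$ is a family $w=(w^i)_{i\in[N]}$ of pairs $w^i=(x^i,y^i)\in D_s(S)^2$ with $x^i_s=y^i_s$. This common endpoint is the \emph{position} of particle $i$, the path $x^i$ is its \emph{history}, and $y^i$ is its \emph{ancestral line}. We put $V_s(w^i):=V_s(x^i_s)$. Configurations change in three ways.
\begin{itemize}
\item Under the \emph{free motion}, the positions move as independent copies of $X$, and the trajectory of particle $i$ is appended to both $x^i$ and $y^i$.
\item The \emph{selection} $C_{i,j}$, for $i\neq j$, makes $i$ jump onto $j$. It replaces the endpoint $x^i_s$ by $x^j_s$, and the whole line $y^i$ by $y^j$.
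\item The \emph{transposition} $\sigma_{i,j}$ exchanges $w^i$ and $w^j$.
\end{itemize}

\begin{defi}\label{def-systems}
Fix $k\in[N]$. The following two processes start from $N$ independent positions with law $\eta_0$, and follow the free motion between their jumps.
\begin{itemize}
\item The particle system $(\wh\xi_t,\XX_t)$ jumps from $w$ to $C_{i,j}w$ at rate $V_s(w^i)/N$, for all $i\neq j$.
\item The dual system $(\wh\chi_t,\YY_t)$ jumps from $w$ to $C_{i,j}w$ at rate $V_s(w^i)/N$, for all $i\notin\{j,k\}$. It also jumps from $w$ to $C_{k,i}\,\sigma_{i,k}\,w$ at rate $V_s(w^i)/N$, for all $i\neq k$.
\end{itemize}
In each pair, the first entry lists the histories and the second the ancestral lines. The positions at time $s$ are denoted by $\xi_s$ and $\zeta_s$ respectively, and $\EE_k$ is the expectation for the dual system.
\end{defi}

The move $C_{k,i}\,\sigma_{i,k}$ acts on positions and ancestral lines exactly as $C_{i,k}$ does. In addition, it exchanges the histories $x^i$ and $x^k$ on $[0,s)$. These are therefore the coupled processes of~\cite[section 4.4]{ad}, where $k$ is the value of a uniform index $\mathcal I$ and $\EE_k$ is written $\EE(\,\cdot\,|\,\mathcal I=k)$. No jump of the dual system alters $y^k$. Hence the \emph{frozen line} $\YY^k_t=(\zeta^k_s)_{s\leq t}$ is a copy of $\wh X_t$, and conditioning on $\YY^k_t=z$ amounts to making particle $k$ follow $z$.

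Our main object is the following result, which is theorem 1.1 in~\cite{ad}.

\begin{theo}[Duality formula]\label{theo-duality}
Let $N\geq 1$, $k\in[N]$ and $t\geq 0$. Every bounded measurable function $F$ on $D_t(S)^N\times D_t(S)^N$ satisfies
\begin{equation}\label{duality}
\EE\left(F(\wh\xi_t,\XX_t)\,\exp\Big[-\int_0^t m(\xi_s)(V_s)\,ds\Big]\right)
=\EE_k\left(F(\wh\chi_t,\YY_t)\,\exp\Big[-\int_0^t V_s(\zeta^k_s)\,ds\Big]\right).
\end{equation}
The same holds when both systems start from any common exchangeable law.
\end{theo}

The proof occupies section~\ref{sec-duality}.

The particle Gibbs-Glauber sampler runs the dual system around the current path and then picks one of the $N$ ancestral lines uniformly. Its transition, which by relabelling does not depend on $k$, is
$$
\KK_t(f)(z):=\EE_k\big(m(\YY_t)(f)~\big|~\YY^k_t=z\big).
$$
To state its convergence rate, let $P_{s,t}$ be the transition kernels of $X$ and put
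$$
g_{s,t}(a):=\EE\Big(\exp\Big[-\int_s^tV_r(X_r)\,dr\Big]~\Big|~X_s=a\Big).
$$
We keep the names used in~\cite{ad} for the next two conditions.
\begin{itemize}
\item[$(H_0)$] There are $h,\rho>0$ and probability measures $\mu_s$ such that $\rho\,\mu_s\leq P_{s,s+h}(a,\cdot)\leq\rho^{-1}\mu_s$ for all $s\geq 0$ and $a\in S$.
\item[$(H_2)$] There is $\alpha\in[1,\infty)$ such that $g_{s,t}(a)\leq\alpha\,g_{s,t}(b)$ for all $s\leq t$ and $a,b\in S$.
\end{itemize}
Only the second will be used. It is the weaker one, since, as checked in the appendix,
\begin{equation}\label{H0H2}
(H_0)\Longrightarrow (H_2)\quad\mbox{with}\quad \alpha=\rho^{-2}e^{\kappa h}.
\end{equation}

\begin{theo}[Particle Gibbs-Glauber sampler]\label{theo-gibbs}
For all $N\geq 2$ and $t\geq 0$, the transition $\KK_t$ is $\QQ_t$-reversible. Under $(H_2)$, every path $z\in D_t(S)$ satisfies
\begin{equation}\label{doeblin}
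\KK_t(z,\cdot)\geq\Big(1-\frac1N\Big)\,e^{-4\alpha\kappa t/N}\,\QQ_t .
\end{equation}
Consequently, for every probability measure $\mu$ on $D_t(S)$ and every $n\geq 1$,
\begin{equation}\label{contraction}
\tv{\mu\KK_t^n-\QQ_t}\leq\Big(\frac{1+4\alpha\kappa t}{N}\Big)^n\,\tv{\mu-\QQ_t}.
\end{equation}
\end{theo}

This contains theorem 1.2 in~\cite{ad}, whose rate is $c\,(t\vee 1)/N$, with $c=1+4\alpha\kappa$. The same method bounds the bias of an ancestral line of the particle system, which is the natural starting point of the sampler (compare with~\cite[theorem 1.3]{ad}).

\begin{theo}\label{theo-bias}
Under $(H_2)$, for all $N\geq 2$, $k\in[N]$ and $t\geq 0$,
$$
\mbox{\rm Law}(\XX^k_t)\geq e^{-2\alpha\kappa t/N}\,\QQ_t
\quad\mbox{and hence}\quad
\tv{\mbox{\rm Law}(\XX^k_t)-\QQ_t}\leq 2\alpha\kappa t/N .
$$
\end{theo}

Theorems~\ref{theo-gibbs} and~\ref{theo-bias} are proved in section~\ref{sec-gibbs}.

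\subsection{Comments and comparisons}

\subsubsection{Comparisons with earlier proofs}

In~\cite{ad}, the weighted generators of the two systems are computed on path space and found to differ by terms that are antisymmetric under a transposition (lemma 4.9 there). This cancellation is then carried through the Dyson-Phillips expansions of the two semigroups, and the terms are identified with the laws of the jump times and selection maps. A variant, indicated in the proof of theorem 6.2 there, shows that both sides solve the same forward equation. It requires a domain for the path space generators and uniqueness for that equation.

The use of a transposition thus comes from~\cite{ad}. What we add is to read the many-body weight as the probability that \emph{no particle ever selects itself}. Formula (\ref{duality}) then says that two killed processes have the same law. They run on the same clocks, so the clock times can be held fixed, and only one jump has to be examined. There is no density to compute and no evolution equation to solve, and $X$ need not have a generator.

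Poisson constructions of Moran models are classical, as is the killing interpretation of the weight of a single path. Comparing two labellings of a population by propagating exchangeability through the jumps is the mechanism of the lookdown construction of Donnelly and Kurtz~\cite{dk}. The frozen line is a spine in the sense of Lyons, Pemantle and Peres~\cite{lpp}. Bansaye~\cite{bansaye} constructs spines for interacting populations with countably many types, by computing the densities of the successive branching events.

For the sampler, the idea of combining Jensen's inequality with a system having two frozen lines is taken from the discrete time work~\cite{alv}; see also~\cite{ldm}. Here the expectation that results is reduced to a one-particle quantity by one more application of (\ref{duality}). This replaces the Taylor expansions, the interpolation formula and the carr\'e du champ estimates of~\cite{ad}. Those tools also give time-uniform propagation of chaos estimates, which we do not address.

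\subsubsection{The role of exchangeability}

Some symmetry of the initial law is necessary. Take $N=2$, a motionless process $X$, and the deterministic start $(a,b)$ with $V(a)=1$ and $V(b)=0$. For $F=1$ and $k=1$, the two sides of (\ref{duality}) equal $(1+e^{-t})/2$ and $e^{-t}$. The semigroup form of the formula in~\cite[theorem 6.2]{ad} should therefore be read with a symmetrized starting configuration. Our proof covers that form too, since it can be started at any time from any exchangeable configuration.

\section{Some preliminary material}

\subsection{Notation and conventions}

As the definition of the particle system requires, $X$ can be started at any time from any point, and its law depends measurably on these data. For probability measures we use $\tv{\mu-\nu}:=\sup_E|\mu(E)-\nu(E)|$.

We adjoin to the configurations a cemetery state $\dagger$, which is never left. A permutation $\pi$ of $[N]$ acts by $(\pi w)^{\pi(i)}:=w^i$ and $\pi\dagger:=\dagger$. A random state $w$ is \emph{exchangeable} if $\pi w$ has the law of $w$ for every $\pi$. By convention $\sigma_{k,k}$ is the identity.

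\subsection{A Poisson construction}\label{sec-poisson}

To each pair $(i,j)\in[N]^2$, including $i=j$, attach a \emph{clock}, that is, a Poisson process of points $(s,u)\in\RR_+\times[0,\kappa]$ with intensity $N^{-1}ds\,du$. The clocks are independent of each other, of the initial positions and of the randomness used by the free motion. Equivalently, the times $s$ of all the points form a Poisson process of rate $N\kappa$, and they carry independent uniform marks $(i,j,u)\in[N]^2\times[0,\kappa]$.

Let $w$ be the state reached at such a time $s$. The point is \emph{active} if $w\neq\dagger$ and $u<V_s(w^i)$. Thus the clock $(i,j)$ produces active points at rate $V_s(w^i)/N$. We define two update rules $A(w,i,j,u)$ and $B(w,i,j,u)$. Both return $w$ at an inactive point. At an active point they are given by
\begin{equation}\label{rules}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
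 &\quad i\notin\{j,k\}\quad&\quad i=j\neq k\quad&\quad i=k\neq j\quad&\quad i=j=k\quad\\ \hline
A& C_{i,j}w&\dagger&C_{k,j}w&\dagger\\
B& C_{i,j}w&C_{k,j}\,\sigma_{j,k}\,w&\dagger&\dagger
\end{array}
\end{equation}
Let $W^A_t$ and $W^B_t$ be the processes that start from the given initial law, follow the free motion between the points, and are updated by $A$ and by $B$ respectively. If every entry $\dagger$ in the table is replaced by ``do nothing'', we obtain exactly the particle system and the dual system of definition~\ref{def-systems}.

\section{The duality formula}\label{sec-duality}

\subsection{Weights as survival probabilities}

\begin{lem}\label{lem-kill}
With $F(\dagger):=0$, the left and right sides of (\ref{duality}) equal $\EE(F(W^A_t))$ and $\EE(F(W^B_t))$.
\end{lem}

\begin{proof}
The particle system is built without the $N$ clocks $(i,i)$, so it is independent of them. Given its evolution, the number of active points of these clocks in $[0,t]$ is Poisson with mean
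$$
\frac1N\sum_{i\in[N]}\int_0^tV_s(\xi^i_s)\,ds=\int_0^tm(\xi_s)(V_s)\,ds .
$$
We have $W^A_t=(\wh\xi_t,\XX_t)$ if this number is zero, and $W^A_t=\dagger$ otherwise. This gives the first identity. Likewise, the dual system is built without the $N$ clocks $(k,j)$, $j\in[N]$. For these the mean is $\int_0^tV_s(\zeta^k_s)\,ds$, which gives the second.
\end{proof}

\subsection{A one-jump identity}

\begin{lem}\label{lem-step}
Fix a time $s$. Let $w$ be an exchangeable state, and let $(i,j,u)$ be an independent uniform mark. Then $A(w,i,j,u)$ and $B(w,i,j,u)$ have the same law, and this law is exchangeable.
\end{lem}

\begin{proof}
Condition on $(j,u)$ and write $\sigma:=\sigma_{j,k}$. The involution $(w,i)\mapsto(\sigma w,\sigma(i))$ preserves the law of $(w,i)$. Since $(\sigma w)^{\sigma(i)}=w^i$, it also preserves the set
$$
\Lambda:=\big\{(w,i)~:~w\neq\dagger,\quad u<V_s(w^i),\quad i\in\{j,k\}\big\}.
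$$
Outside $\Lambda$ the two rules agree. On $\Lambda$, table (\ref{rules}) gives
$$
B(w,i,j,u)=A(\sigma w,\sigma(i),j,u).
$$
Indeed, both sides are $\dagger$ if $i=k$, and both are $C_{k,j}\,\sigma w$ if $i=j\neq k$. The two laws are therefore equal.

Finally, $\pi A(w,i,j,u)=A(\pi w,\pi(i),\pi(j),u)$ for every permutation $\pi$. Since $(\pi w,\pi(i),\pi(j),u)$ is distributed as $(w,i,j,u)$, the common law is exchangeable.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo-duality}]
Condition on the finitely many Poisson times in $[0,t]$, but not on their marks. At time $0$, the states $W^A$ and $W^B$ have the same exchangeable law. This property is preserved between the Poisson times, because the free motion is the same for both processes and treats all labels alike. It is preserved at each Poisson time by lemma~\ref{lem-step}. Hence $W^A_t$ and $W^B_t$ have the same law, and (\ref{duality}) follows from lemma~\ref{lem-kill}.
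\end{proof}

\section{The particle Gibbs sampler}\label{sec-gibbs}

Throughout this section $N\geq 2$ and $t$ are fixed, and initial positions are independent. We put
$$
G(z):=Z_t(z)^{1/N}\in[e^{-\kappa t/N},1].
$$

\subsection{Systems with a frozen line}

We shall vary the number of particles and the free motion, while keeping the rate $V/N$ for each pair. Let $U$ be a Markov process on $S$, or on $S\times\{0,1\}$ with $V$ ignoring the second coordinate. The \emph{$M$-system driven by $U$} is the particle system obtained on replacing $(N,X,V)$ by $(M,U,MV/N)$. For this system, theorem~\ref{theo-duality} reads
\begin{equation}\label{duality-M}
\EE\Big(F(\wh\xi_t,\XX_t)\prod_{i\in[M]}G(\wh\xi^{\,i}_t)\Big)=\EE_k\Big(F(\wh\chi_t,\YY_t)\,G(\YY^k_t)^M\Big).
\end{equation}

Given a path $z$, let $U^z$ be the Markov process that starts and moves as $U$, and in addition jumps to $z_s$ at rate $2V_s(U^z_s)/N$.

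\begin{lem}\label{lem-frozen}
Let $M\geq 2$, and consider the dual of the $M$-system driven by $U$. Given $\YY^k_t=z$, the positions $(\zeta^i)_{i\neq k}$ evolve as those of the $(M-1)$-system driven by $U^z$.
\end{lem}

\begin{proof}
A particle $i\neq k$ is sent to $z_s$ by the two clocks $(i,k)$ and $(i,i)$, each at rate $V_s(\zeta^i_s)/N$. These clocks change no other position, so they can be counted as part of the free motion of $i$, which becomes that of $U^z$. The clocks $(i,j)$ with $i,j,k$ distinct provide the selections of the $(M-1)$-system.
\end{proof}

\begin{prop}\label{prop-jensen}
In the $M$-system driven by $U$, for $k\in[M]$ and bounded measurable $f\geq 0$,
$$
\EE\big(f(\XX^k_t)\big)\geq\frac{\EE\big(f(\wh U_t)\,G(\wh U_t)^{M-1}\big)}{\sup_z\,\EE\big(G(\wh U^z_t)^{M-1}\big)} .
$$
\end{prop}

\begin{proof}
For $M=1$ this is an equality, so let $M\geq 2$. Apply (\ref{duality-M}) to $F(x,y)=f(y^k)/\prod_iG(x^i)$. At each time $s\leq t$, the values of the histories $\wh\chi_t$ are a permutation of the positions $\zeta_s$. Hence $\prod_iG(\wh\chi^{\,i}_t)=\prod_iG(\wh\zeta^{\,i}_t)$, where $\wh\zeta^{\,i}_t:=(\zeta^i_s)_{s\leq t}$. Since $\wh\zeta^{\,k}_t=\YY^k_t$, we get
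$$
\EE\big(f(\XX^k_t)\big)=\EE_k\big(f(\YY^k_t)\,G(\YY^k_t)^{M-1}\,R^{-1}\big)
\quad\mbox{with}\quad R:=\prod_{i\neq k}G(\wh\zeta^{\,i}_t).
$$
By lemma~\ref{lem-frozen}, and by (\ref{duality-M}) with $F=1$ for the $(M-1)$-system driven by $U^z$,
$$
\EE_k\big(R~|~\YY^k_t=z\big)=\EE\big(G(\wh U^z_t)^{M-1}\big).
$$
Now use Jensen's inequality $\EE_k(R^{-1}\,|\,\YY^k_t)\geq 1/\EE_k(R\,|\,\YY^k_t)$, and recall that $\YY^k_t$ is a copy of $\wh U_t$.
\end{proof}

\subsection{A one-particle perturbation estimate}

The next lemma bounds the denominator in proposition~\ref{prop-jensen}. It is the only place where $(H_2)$ enters.

\begin{lem}\label{lem-perturb}
Assume $(H_2)$ and let $z,z'\in D_t(S)$. Let $(X',\ell)$ be either $(X^z,1)$ or $((X^z)^{z'},2)$. Then
$$
\EE\big(G(\wh X'_t)^{N-\ell}\big)\leq e^{2\ell\alpha\kappa t/N}\,\ZZ_t .
$$
\end{lem}

\begin{proof}
Construct the additional jumps of $X'$ by thinning a Poisson process of rate $2\ell\kappa/N$, as in section~\ref{sec-poisson}. Condition on the set $\mathcal T$ of its times in $[0,t]$, and put
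$$
\varphi(s):=\EE\big(Z_s(\wh X'_s)\,g_{s,t}(X'_s)~\big|~\mathcal T\big),\qquad 0\leq s\leq t.
$$
Between the times of $\mathcal T$ the process $X'$ moves as $X$, so $\varphi$ is constant there by the Markov property. At a time of $\mathcal T$, relocating $X'$ multiplies $g_{s,t}(X'_s)$ by at most $\alpha$. Since $\varphi(0)=\ZZ_t$, we find $\varphi(t)\leq\alpha^{|\mathcal T|}\,\ZZ_t$. As $g_{t,t}=1$, averaging over $\mathcal T$ gives
$$
\EE\big(Z_t(\wh X'_t)\big)\leq e^{2\ell(\alpha-1)\kappa t/N}\,\ZZ_t .
$$
The claim follows because $G^{N-\ell}\leq e^{\ell\kappa t/N}Z_t$.
\end{proof}

\subsection{Reversibility and minorization}

\begin{proof}[Proof of theorem~\ref{theo-bias}]
Take $M=N$ and $U=X$ in proposition~\ref{prop-jensen}. The numerator is at least $\ZZ_t\,\QQ_t(f)$, because $G^{N-1}\geq Z_t$. The denominator is at most $e^{2\alpha\kappa t/N}\ZZ_t$ by lemma~\ref{lem-perturb}. This proves the lower bound, so the total variation distance is at most $1-e^{-2\alpha\kappa t/N}\leq 2\alpha\kappa t/N$.
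\end{proof}

\begin{proof}[Proof of theorem~\ref{theo-gibbs}]
\emph{Reversibility.} Let $\mathcal Z_t$ be the exponential weight on the left of (\ref{duality}). For bounded measurable $f_1,f_2$, theorem~\ref{theo-duality} gives
$$
\ZZ_t\,\QQ_t\big(f_1\,\KK_t(f_2)\big)=\EE_k\big(f_1(\YY^k_t)\,m(\YY_t)(f_2)\,Z_t(\YY^k_t)\big)
=\EE\big(f_1(\XX^k_t)\,m(\XX_t)(f_2)\,\mathcal Z_t\big).
$$
Averaging over $k$ turns the right side into $\EE\big(m(\XX_t)(f_1)\,m(\XX_t)(f_2)\,\mathcal Z_t\big)$, which is symmetric in $f_1$ and $f_2$.

\emph{Minorization.} Run the dual system with frozen line $z$. We keep only the ancestral lines that never jumped onto $z$. To this end, give each particle $i\neq k$ a flag, initially $0$. The flag is set to $1$ when the particle jumps onto the frozen one, and it is copied along with the position in every other selection.

Let $U$ be the process $X^z$ together with the indicator that one of its additional jumps has occurred. As in lemma~\ref{lem-frozen}, the particles $i\neq k$ with their flags form the $(N-1)$-system driven by $U$. Moreover, whenever particle $i$ has flag $0$, the $S$-component of its ancestral line in that system is $\YY^i$. Indeed, this holds at time $0$ and is preserved by the free motion and by every jump.

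Let $f\geq 0$ be bounded and measurable. Apply proposition~\ref{prop-jensen} with $M=N-1$ to the function equal to $f$ on paths whose final flag is $0$, and to $0$ on the others. Along a given trajectory of $X$, the probability that no additional jump occurs is $G(\wh X_t)^2$. So the numerator is
$$
\EE\big(f(\wh X_t)\,G(\wh X_t)^{2}\,G(\wh X_t)^{N-2}\big)=\ZZ_t\,\QQ_t(f).
$$
The processes in the denominator have $S$-components of the form $(X^z)^{z'}$. By lemma~\ref{lem-perturb} with $\ell=2$, the denominator is at most $e^{4\alpha\kappa t/N}\ZZ_t$. Hence
$$
\EE_k\big(f(\YY^i_t)~|~\YY^k_t=z\big)\geq e^{-4\alpha\kappa t/N}\,\QQ_t(f)\qquad\mbox{for all } i\neq k .
$$
Summing over these $N-1$ indices and dividing by $N$ gives (\ref{doeblin}).

\emph{Contraction.} Let $\epsilon$ be the constant in (\ref{doeblin}), so that $1-\epsilon\leq(1+4\alpha\kappa t)/N$. We can write $\KK_t(z,\cdot)=\epsilon\,\QQ_t+(1-\epsilon)\,K'(z,\cdot)$ with a Markov transition $K'$. Since $\QQ_t\KK_t=\QQ_t$ and $\mu-\QQ_t$ has total mass zero,
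$$
\mu\KK^n_t-\QQ_t=(1-\epsilon)^n\,(\mu-\QQ_t)(K')^n .
$$
A Markov transition does not increase total variation, and (\ref{contraction}) follows.
\end{proof}

\section*{Appendix}

\subsection*{Proof of (\ref{H0H2})}

Condition $(H_0)$ forces $\rho\leq 1$. If $t-s\leq h$, then $e^{-\kappa h}\leq g_{s,t}\leq 1$, which is enough. If $t-s>h$, the Markov property at time $s+h$ gives
$$
e^{-\kappa h}\,P_{s,s+h}(g_{s+h,t})\leq g_{s,t}\leq P_{s,s+h}(g_{s+h,t}).
$$
By $(H_0)$, all the values of $g_{s,t}$ then lie between $\rho\,e^{-\kappa h}\mu_s(g_{s+h,t})$ and $\rho^{-1}\mu_s(g_{s+h,t})$. The ratio of these two bounds is $\rho^{-2}e^{\kappa h}$.\qed

\end{document}
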